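# Complete absorption of Hertzian solitary waves by a single localized absorber

Claude

*Autonomous unpublished manuscript*

**Abstract.** A damped resonator hidden in one bead of a Hertzian chain takes a few percent of the energy of a passing solitary wave, and many resonators are needed to attenuate it. We prove that one absorber can take all of the energy. The last bead is attached to a passive damper whose force depends on its stroke and velocity. For one particular force law, solitary waves of every amplitude are absorbed with exactly zero reflection. No linear passive termination is reflectionless, even at one amplitude. A free-standing mass-in-mass absorber can achieve complete absorption if and only if its intruder is at least as heavy as the effective mass of the wave, which is about 1.4 bead masses. Intruders lighter than their shells never achieve it, whatever their number. We also bound the energy left behind by perturbed waves, imperfect dampers and wave trains.

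## I. INTRODUCTION

Chains of barely touching spheres carry impacts as narrow solitary waves [2,3], and much work has gone into attenuating these waves. Tapered and decorated chains [4,5] and numerically optimized composite chains [6] break a pulse into weaker ones. Branching networks make the leading pulse decay exponentially [7]. Mass-in-mass (MIM) beads transfer energy to internal resonators [8,9]. Recent designs trap transition waves in multistable lattices [10] or exploit friction in hierarchical granular structures [11].

Vasconcellos, Zuñiga, Job and Melo [1] built a damped linear MIM absorber that removes about 4% of the energy of a solitary wave. Their simulations show that $n$ light intruders leave an energy $\mathcal T^nE$, with $\mathcal T\simeq0.97$ for intruders of 2.7 g in beads of 51 g. Heavier intruders act faster but generate secondary waves. The authors estimate that about ten intruders suffice in practice. They attribute the broadband performance to the weak dependence of the wave duration on amplitude.

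An alternative is to terminate the chain with a matched load. Elastic walls reflect solitary waves [12,13]. A lighter chain can accept the wave, but carries it on as a train of pulses [3,14]. Absorbing boundary conditions are well developed for linear waves and harmonic lattices [15,16], but an uncompressed chain has no linear waves and no fixed impedance. We know of no earlier localized absorber that is exactly reflectionless for this chain.

Here we construct one. Compared with Ref. [1], a single absorber replaces many, the remaining energy is zero, and the absorbed fraction is exactly independent of amplitude. The absorber is nonlinear, sits at the end of the chain, and is either anchored or contains a heavy intruder. We also show why such departures from the design of Ref. [1] are needed. The work is entirely analytical.

Section II describes the chain and its solitary waves. Section III constructs the absorber. Section IV treats linear absorbers, free intruders, multiple absorbers and imperfect conditions. Conclusions are given in Sec. V, and technical proofs in the Appendix.

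## II. SETUP

Identical beads of mass $M$ occupy the sites $n\le0$. Bead $n$ has displacement $U_n$ and velocity $V_n$. The overlap $\delta_n=U_n-U_{n+1}$ produces the force $F_n=\kappa(\delta_n)_+^{3/2}$, where $x_+=\max(x,0)$. As in the numerical study of energy transfer in Ref. [1], the contacts are lossless. We choose units with $M=\kappa=1$.

The last bead, called the host, feels a backward force $G$ from the absorber:

$$
\dot V_n=F_{n-1}-F_n\quad(n\le-1),\qquad \dot V_0=F_{-1}-G. \tag{1}
$$

The chain energy, which excludes the energy taken by the absorber, satisfies

$$
E_T=\frac12\sum_{n\le0}V_n^2+\frac25\sum_{n\le-1}(\delta_n)_+^{5/2},\qquad \dot E_T=-GV_0. \tag{2}
$$

Solitary waves of the infinite chain are known to exist, to be bell shaped and to have doubly exponential tails [17–20]. We need one more property, log-concavity, meaning that the logarithm of the profile is concave. Let $B$ be the indicator function of $[-\frac12,\frac12]$ and let $*$ denote convolution. Below, $C$, $c$ and $\beta$ are positive constants that may change from line to line.

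**Lemma 1.** *There is a smooth, positive, even, log-concave function $f$ with $f^{2/3}=B*B*f$. The functions $v=B*f$ and $\Phi(s)=\int_{-\infty}^sv$ are also log-concave, and*

$$
f(s),\ v(s),\ \Phi(-|s|)\le C\exp\!\big[-\beta(3/2)^{|s|}\big]. \tag{3}
$$

The proof is in Sec. A1, where $f$ is obtained from the standard iteration for the profile [18,19]. Throughout, "solitary wave" refers to this profile. We do not prove or use its uniqueness.

For each speed $\lambda>0$, the wave is

$$
U_n=\lambda^4\Phi(\lambda t-n),\quad V_n=\lambda^5v(\lambda t-n),\quad F_n=\lambda^6f(\lambda t-n-\tfrac12). \tag{4}
$$

It solves the chain equations because

$$
\Phi(s)-\Phi(s-1)=f(s-\tfrac12)^{2/3},\qquad v'(s)=f(s+\tfrac12)-f(s-\tfrac12). \tag{5}
$$

The wave displaces each bead by $\Delta=\lambda^4\int f$. Its momentum $P=\sum V_n$ and its energy $E=\int F_0V_0\,dt$ are

$$
P=\lambda^5\int f,\qquad E=\lambda^{10}\int f(s-\tfrac12)v(s)\,ds. \tag{6}
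$$

The effective mass

$$
m_*=P^2/2E \tag{7}
$$

is therefore independent of $\lambda$. Published estimates give $m_*\approx1.35M$ to $1.4M$ [3].

A wave is *incident* if, as $t\to-\infty$, the overlaps and velocities approach those of Eq. (4) in the $\ell^1$ norm and the absorber is at rest. Absorption is *complete* if $E_T\to0$ as $t\to+\infty$. It is *reflectionless* if the beads $n\le-1$ follow Eq. (4) at all times.

## III. THE MATCHED ABSORBER

Suppose that absorption is reflectionless. The equation of bead $-1$ then fixes $F_{-1}$. This force is positive, so it fixes $\delta_{-1}$ and hence $U_0$. The host must therefore follow Eq. (4) too, and the absorber must exert the force of the missing neighbor:

$$
G(t)=\lambda^6f(\lambda t-\tfrac12). \tag{8}
$$

The difficulty is that the absorber is told neither the amplitude nor the arrival time. We show that its stroke $X=U_0$ and its velocity $V=V_0$ determine both. Define

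$$
q(s)=\frac{v(s)}{\Phi(s)^{5/4}},\qquad h\big(q(s)\big)=\left[1-\frac{\Phi(s-1)}{\Phi(s)}\right]^{3/2}. \tag{9}
$$

**Lemma 2.** *The function $q$ decreases strictly from $\infty$ to $0$, so Eq. (9) defines $h$ on $(0,\infty)$. The function $h$ is smooth and nondecreasing, with $h(0^+)=0$ and $h(\infty)=1$. The product $qh'(q)$ is bounded.*

The proof, in Sec. A2, rests on log-concavity. The matched force law is

$$
G_0(X,V)=X^{3/2}\,h\!\left(V/X^{5/4}\right)\quad\text{for }X,V>0, \tag{10}
$$

with $G_0=0$ otherwise. In physical units it reads $\kappa X^{3/2}h\big(\sqrt{M/\kappa}\,V/X^{5/4}\big)$, with the same function $h$ for every material and bead size.

By Lemma 2, $G_0$ is continuous and nondecreasing in $V$. Since $\partial_XG_0=X^{1/2}(\frac32h-\frac54qh')$, it also satisfies

$$
0\le G_0\le X_+^{3/2},\qquad G_0V\ge0,\qquad |\partial_XG_0|\le CX_+^{1/2}. \tag{11}
$$

Thus $G_0$ describes a one-way damper with a stroke-dependent characteristic. It stores no energy and needs no power. Under fast loading it resists like a Hertz contact, and at rest it exerts no force.

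**Theorem 1.** *Attach the host to a fixed support through the damper (10). For every $\lambda>0$, the wave (4) restricted to $n\le0$ solves Eq. (1) exactly. Absorption is reflectionless and complete, with*

$$
E_T(t)\le CE\exp\!\big[-\beta(3/2)^{\lambda t}\big]\qquad(t\ge0), \tag{12}
$$

*where $C$ and $\beta$ do not depend on $\lambda$. No other function of $(X,V)$ on the quadrant $X,V>0$ is reflectionless for all $\lambda$.*

*Proof.* Put $s=\lambda t$. Along the wave, $X=\lambda^4\Phi(s)$ and $V=\lambda^5v(s)$. Hence $V/X^{5/4}=q(s)$, whatever the value of $\lambda$. Equations (9) and (5) give

$$
G_0(X,V)=\lambda^6\big[\Phi(s)-\Phi(s-1)\big]^{3/2}=\lambda^6f(s-\tfrac12).
$$

This is Eq. (8), so the wave solves Eq. (1). Its energy is

$$
E_T(t)=\lambda^{10}\int_{\lambda t}^\infty f(s-\tfrac12)v(s)\,ds,
$$

and Eq. (3) gives Eq. (12).

Finally, $(\lambda,s)\mapsto(X,V)$ is a bijection onto the quadrant: $V/X^{5/4}$ determines $s$, and $X$ then determines $\lambda$. Equation (8) therefore prescribes the force at every point of the quadrant. ∎

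The initial-value problem has a unique solution (Sec. A3), so this is the motion the chain actually performs. The host advances by $\Delta$ and comes to rest. A second chain placed behind it, with a clearance larger than $\Delta$, is never touched. Some clearance is unavoidable, because every reflectionless host advances by $\Delta$.

## IV. SCOPE OF COMPLETE ABSORPTION

### A. Linear absorbers

Let the termination now be any linear, time-invariant, passive system, driven through the last Hertz contact. It may consist of a shell of any mass and any number of resonators, springs and dashpots, anchored or not. Its admittance $\mathcal Y(\sigma)$ relates the Laplace transforms by $\hat V_0=\mathcal Y\hat F_{-1}$. Passivity means that $\mathcal Y$ is analytic with $\operatorname{Re}\mathcal Y\ge0$ for $\operatorname{Re}\sigma>0$.

**Proposition 1.** *No such termination is reflectionless for any value of $\lambda$.*

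*Proof.* If it were, $V_0$ and $F_{-1}$ would be given by Eq. (4). The relation $v=B*f$ then reads

$$
V_0(t)=\int_{t-1/\lambda}^tF_{-1}(t')\,dt'.
$$

By Eq. (3), the two-sided Laplace transforms are entire, and $\hat F_{-1}\not\equiv0$. Hence $\mathcal Y(\sigma)=(1-e^{-\sigma/\lambda})/\sigma$. As $\sigma\to i\omega$, its real part tends to $\sin(\omega/\lambda)/\omega$. This is negative for $\pi<\omega/\lambda<2\pi$, contradicting passivity. ∎

### B. Transfer of energy to a free intruder

We return to the MIM architecture of Ref. [1]. The host has a shell of mass $M$ and contains an intruder of mass $m$ and displacement $u$, with $m\ddot u=G$. Nothing is attached to a support.

The force $G$ may depend on the history of the relative displacement $z=U_0-u$. The coupling is *passive* if, along every motion that starts from rest, it never returns more work than it has received:

$$
W(t)=\int_{-\infty}^tG\dot z\,dt'\ge0. \tag{13}
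$$

As in Ref. [1], energy transferred to the intruder counts as absorbed.

**Theorem 2.** *If $m\ge m_*$, one passive coupling gives reflectionless and complete absorption for every $\lambda$. The intruder ends with kinetic energy $(m_*/m)E$, and the coupling retains the rest. If $m<m_*$, no passive coupling gives complete absorption for any $\lambda$.*

*Proof.* The last assertion is a special case of Theorem 3 below. For the first, we let the coupling imitate an anchored damper using only energy it has already collected. This idea comes from skyhook and self-powered vibration control [22,23].

Give the coupling three internal variables, initially zero, with

$$
\dot J=G,\qquad \dot\xi=J/m,\qquad \dot W=G\dot z.
$$

Set

$$
G=\begin{cases}0&\text{if }W\le0\text{ and }\dot z<0,\\[2pt] G_0(z+\xi,\ \dot z+J/m)&\text{otherwise.}\end{cases} \tag{14}
$$

Since $G_0\ge0$, we have $\dot W\ge0$ whenever $W\le0$. Thus $W$ never becomes negative, and the coupling is passive.

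The intruder starts at rest, so $J=m\dot u$ and $\xi=u$. The second line of Eq. (14) is therefore $G_0(U_0,V_0)$. By Theorem 1, it suffices to show that $W>0$ at all finite times along the wave, for then the first line is never used.

By scaling, take $\lambda=1$ and $s=t$. Equation (8) gives

$$
J(s)=\int_{-\infty}^{s-1/2}f=\sum_{j\ge1}v(s-j).
$$

Consequently,

$$
\dot z=v(s)\left[1-\frac{\varphi(s)}m\right],\qquad \varphi(s)=\sum_{j\ge1}\frac{v(s-j)}{v(s)}.
$$

Each term of $\varphi$ is nondecreasing because $v$ is log-concave. As $s\to+\infty$, $J\to P$ and $v\to0$, so $\varphi\to\infty$. For $s\le0$, the monotonicity of $v$ gives $J\le\Phi$. Hence $\varphi\le\Phi/v$, which tends to zero as $s\to-\infty$ (Sec. A2).

It follows that $\dot z$ changes sign exactly once, from positive to negative. Since $G>0$, $W$ first increases from zero and then decreases strictly toward

$$
W(\infty)=\int G\left(V_0-\frac Jm\right)dt=E-\frac{P^2}{2m}=\left(1-\frac{m_*}m\right)E.
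$$

This limit is nonnegative for $m\ge m_*$, so $W>0$ at every finite time. The final momentum of the intruder is $P$, which gives the stated kinetic energy. ∎

Unlike the damper (10), this coupling must store energy and return part of it. The intruder also keeps moving, so the theorem assumes unlimited travel. In a long but finite cavity, Eq. (12) holds until the intruder reaches the end. An inelastic stop then leaves the shell and intruder with a kinetic energy close to $P^2/[2(m+M)]$. The anchored absorber, which is the limit $m\to\infty$, converts the whole energy into heat.

### C. Multiple absorbers

We next ask whether many light intruders can replace one heavy intruder. Consider a chain with a free right end and finitely many hosts in arbitrary positions. Host $j$ has a shell of mass $\mu_j$, an intruder of mass $m_j$, and its own passive coupling, which may be nonlinear. The energy $E_T$ now counts all plain beads, shells and contacts.

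**Theorem 3.** *If an incident solitary wave is absorbed completely, then (a) $\sum_jm_j\ge m_*$, and (b) $m_j\ge\mu_j$ for at least one host.*

*Proof.* (a) Let $\Pi_n$ be the momentum of everything to the right of bead $n$, intruders included. It never decreases, because $\dot\Pi_n=F_n\ge0$. Given $\varepsilon>0$, choose an early time and a site $n$ far behind the wave such that $\Pi_n>P-\varepsilon$.

Only finitely many beads and shells lie to the right of $n$, and their velocities tend to zero. The total intruder momentum $p$ therefore satisfies $\liminf p\ge P-\varepsilon$. Passivity bounds the kinetic energy of the intruders by $E$, so the Cauchy–Schwarz inequality gives $p^2\le2E\sum m_j$. Letting $\varepsilon\to0$ proves (a).

(b) Take the rightmost bead that ever feels a force from its left. It never feels a force from its right. Let $F\ge0$ be the force on it, and let $I(t)=\int_{-\infty}^tF$, which is nondecreasing and eventually positive. A plain bead would keep the velocity $I/M$, so this bead must be a host.

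Denote its masses by $\mu$ and $m$, and put $\bar m=\mu m/(\mu+m)$. The equations of motion give

$$
\dot H=\frac{\bar m}{\mu}F\dot z,\qquad H=\tfrac12\bar m\dot z^2+W.
$$

Passivity implies $|\dot z|\le\sqrt{2H/\bar m}$. Integrating the resulting inequality for $H$ gives $\sqrt H\le\sqrt{\bar m/2}\,I/\mu$, and hence $|\dot z|\le I/\mu$. The shell velocity therefore satisfies

$$
V=\frac{I+m\dot z}{\mu+m}\ge\frac{\mu-m}{\mu(\mu+m)}\,I.
$$

If $m<\mu$, it stays bounded away from zero, and absorption is incomplete. ∎

Theorems 2 and 3 together show that $m_*$ is the least total intruder mass that permits complete absorption, and that one intruder attains it. For the beads of Ref. [1], $m_*$ is about 70 g. If this mass were divided into 26 intruders of 2.7 g, the exponential law of Ref. [1] would leave $0.97^{26}\approx45\%$ of the energy in the chain.

### D. Imperfect waves and wave trains

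Real waves and dampers are not exact, and heavy strikers produce trains of solitary waves ordered by decreasing amplitude [1,3]. We treat both situations for the anchored absorber. Its state is $w=(\delta_n,V_n,X)$, with $\dot X=V_0$, and distances between states are measured in $\ell^2$. To *re-arm* the damper is to reset $X$ to zero. Since the damper stores no energy, this does not change $E_T$.

**Theorem 4.** *(a) Fix $\lambda$ and $t_0$. Suppose that at time $t_0$ the state is within $\varepsilon$ of the wave (4). Suppose also that the actual force satisfies $GV_0\ge0$ and $|G-G_0|\le\varepsilon X_+^{3/2}$. Then, for small $\varepsilon$,*

$$
E_T(\infty)\le C\varepsilon^2\big[\ln(1/\varepsilon)\big]^\gamma, \tag{15}
$$

*where $C$ and $\gamma$ depend only on $\lambda$ and $t_0$.*

*(b) Fix $\lambda_1\ge\dots\ge\lambda_N>0$ and $0<d_1<\dots<d_N$. At $t=0$, let the overlaps and velocities for $n\le-1$ be the sums of those of $N$ waves, with speeds $\lambda_k$ and centers $-d_kL$. Let $V_0=X=0$ initially and $G=G_0$. Re-arm the damper once in the middle third of each interval between the arrival times $t_k=d_kL/\lambda_k$. Then there is $c>0$ such that, for large $L$,*

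$$
E_T(\infty)\le\exp(-e^{cL}). \tag{16}
$$

The proof is in Sec. A3. Part (a) says that errors cost energy only at second order, up to a logarithm. For $N=1$, part (b) requires no re-arming and describes a wave launched at a finite distance from an absorber exactly at rest.

## V. CONCLUSIONS

A single passive damper absorbs Hertzian solitary waves of every amplitude without reflection. This is possible because the ratio $V/X^{5/4}$ identifies the phase of the wave independently of its amplitude. A free MIM absorber can do the same precisely when its intruder has at least the effective mass of the wave. A linear termination always reflects, and intruders lighter than their shells always leave some energy behind.

The results assume lossless contacts, and the damper must be re-armed between the pulses of a train. We have not proved that an arbitrary shock separates into solitary waves, although experiments and simulations support this [1,3]. The function $h$ is determined by the wave profile through Eq. (9), but we have no closed form for it. Theorem 4(a) shows that an approximate realization is enough for nearly complete absorption.

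## APPENDIX

### A1. Log-concave solitary wave

We use the improvement iteration of Refs. [18,19], with Herrmann's method of invariant cones [19] applied to log-concave functions. We also use Prékopa's theorem that the convolution of two log-concave functions, when finite, is log-concave [21].

Let $K=B*B$, and let $\mathcal C$ be the set of even, nonnegative, log-concave functions with $\|g\|_{5/3}=1$. Define

$$
Q(g)=\|B*g\|_2^2=\langle g,K*g\rangle,\qquad \nu(g)=\|K*g\|_{5/2},\qquad Tg=\left[\frac{K*g}{\nu(g)}\right]^{3/2}.
$$

The map $T$ preserves $\mathcal C$. The Hölder and Cauchy–Schwarz inequalities give

$$
Q(g)\le\nu(g)=\langle Tg,K*g\rangle\le\sqrt{Q(Tg)\,Q(g)}.
$$

Thus $Q(Tg)\ge Q(g)$. Equality forces equality in Hölder's inequality, and hence $Tg=g$.

Let $g_k=T^kB$, so that $\nu(g_k)\ge Q(g_k)\ge Q(B)>0$. For $g\in\mathcal C$,

$$
\|K*g\|_\infty\le\|K\|_{5/2},\qquad \|(K*g)'\|_\infty\le\|K'\|_{5/2}.
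$$

The functions $g_k$ with $k\ge1$ are therefore uniformly bounded and uniformly Lipschitz. They are even and nonincreasing in $|s|$, so

$$
Q(B)\le\|g_k\|_2^2\le g_k(0)^{1/3},\qquad 2|s|\,g_k(s)^{5/3}\le1.
$$

Hence there is $\ell$, independent of $k$, with $g_k(\ell)\le g_k(0)/e$. Log-concavity then gives $g_k(s)\le g_k(0)e^{-|s|/\ell}$ for $|s|\ge\ell$.

By the Arzelà–Ascoli theorem and dominated convergence, a subsequence converges pointwise and in $L^{5/3}$ to some $g\in\mathcal C$. The sequence $Q(g_k)$ is nondecreasing and bounded, and $Q$ and $T$ are continuous in $L^{5/3}$. Therefore $Q(Tg)=Q(g)$, so $Tg=g$. The function $f=\nu(g)^{-3}g$ solves $f^{2/3}=K*f$.

Convolution with $K$ widens the positivity interval by one on each side, so $f>0$ everywhere. Repeated differentiation of the equation shows that $f$ is smooth. Prékopa's theorem shows that $v$ is log-concave. The same holds for $\Phi$, which is the convolution of $v$ with the indicator function of a half-line.

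Finally, $K$ has unit integral and support $[-1,1]$, so $f(s)\le f(s-1)^{3/2}$ for $s\ge1$. Iterating from a point where $f<1$ gives Eq. (3) for $f$. The bounds for $v$ and $\Phi$ follow by integration. ∎

### A2. Properties of the force law

Let $a=v/\Phi=(\ln\Phi)'$ and $\rho(s)=\Phi(s-1)/\Phi(s)$. The function $a$ is positive and, by log-concavity, nonincreasing. Since $q=a\Phi^{-1/4}$,

$$
(\ln q)'=\frac{a'}a-\frac a4\le-\frac a4<0,\qquad \rho'=\rho\,[a(s-1)-a(s)]\ge0. \tag{A1}
$$

As $s\to-\infty$, $a$ tends to infinity. Otherwise $\Phi$ would decay at most exponentially, contradicting Eq. (3). Thus $q\to\infty$ and $\rho\le e^{-a(s)}\to0$. As $s\to+\infty$, we have $q\to0$ and $\rho\to1$. This proves all assertions of Lemma 2 except the last.

From $h=(1-\rho)^{3/2}$ and Eq. (A1),

$$
qh'(q)=\frac{\frac32(1-\rho)^{1/2}\rho'}{|(\ln q)'|}\le\frac32\,\frac{v(s-1)/\Phi(s)}{|(\ln q)'|}.
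$$

For $s\le0$ we have $v(s-1)\le v(s)$, so this is at most $\frac32a/(a/4)=6$.

For $s\ge0$ the numerator $v(s-1)/\Phi(s)$ is at most $v(0)/\Phi(0)$. The denominator equals $-v'/v+\frac54a$. It is continuous and positive, and $-v'/v$ is nondecreasing and eventually positive. The denominator is therefore bounded away from zero on $[0,\infty)$. ∎

### A3. Error estimates

Write Eq. (1) with $G=G_0$, together with $\dot\delta_n=V_n-V_{n+1}$ and $\dot X=V_0$, as $\dot w=\mathcal F(w)$. Suppose that

$$
\dot w=\mathcal F(w)+b,\qquad \dot{\tilde w}=\mathcal F(\tilde w)+\tilde b,\qquad \|\tilde w\|\le R,
$$

and put $D=\|w-\tilde w\|$.

On bounded sets, every term of $\mathcal F$ except $G_0$ is Lipschitz. For that term, monotonicity in $V$ and Eq. (11) give, while $D\le1$,

$$
-(V_0-\tilde V_0)\big[G_0(X,V_0)-G_0(\tilde X,\tilde V_0)\big]\le C\,|V_0-\tilde V_0|\,|X-\tilde X|.
$$

Hence $\frac12\frac d{dt}D^2\le\Lambda D^2+\|b-\tilde b\|D$, where $\Lambda$ depends only on $R$. As long as $D\le1$, it follows that

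$$
D(t)\le e^{\Lambda(t-t_0)}\left[D(t_0)+\int_{t_0}^t\|b-\tilde b\|\,dt'\right]. \tag{A2}
$$

This proves uniqueness. For existence, average $G_0$ over the velocity interval $[V-\eta,V]$. The averaged law is locally Lipschitz and dissipative. The energy bound on the velocities lets $\|w\|$ grow at most linearly, so its solutions are global. By Eq. (A2), they converge on bounded time intervals as $\eta\to0$.

The convexity of $x^2$ and $x_+^{5/2}$ also gives, for $D\le1$,

$$
E_T(w)\le C\big[E_T(\tilde w)+D^2\big]. \tag{A3}
$$

*Proof of Theorem 4(a).* Take $\tilde w$ to be the exact wave. Then $\tilde b=0$, and $\|b\|\le C\varepsilon$ while $D\le1$. Choose $t_1$ such that $\beta(3/2)^{\lambda t_1}=2\ln(1/\varepsilon)$, with $\beta$ from Eq. (12).

Then $E_T(\tilde w(t_1))\le C\varepsilon^2$, and $e^{\Lambda t_1}$ is a constant times a power of $\ln(1/\varepsilon)$. For small $\varepsilon$, Eq. (A2) keeps $D<1$ up to time $t_1$ and gives $D(t_1)\le C\varepsilon[\ln(1/\varepsilon)]^{\gamma/2}$ for some $\gamma$. Equation (A3) gives the bound (15) at time $t_1$, and $E_T$ cannot increase afterwards. ∎

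*Proof of Theorem 4(b).* Call a quantity *negligible* if it is at most $\exp(-e^{cL})$ for some $c>0$ and all large $L$. Multiplication by $e^{CL}$ preserves this property.

Let a superscript $k$ denote wave $k$ in the infinite chain. Its center is at $\lambda_kt-d_kL$. Because the faster waves lead, the centers stay at least $cL$ apart for $t\ge0$. Consecutive arrival times also differ by at least $cL$.

Let $\tau_2,\dots,\tau_N$ be the re-arming times, and set $\tau_1=0$ and $\tau_{N+1}=2t_N$. On $[\tau_k,\tau_{k+1}]$ use the comparison state

$$
\tilde\delta_n=\sum_j\delta_n^j,\quad \tilde V_n=\sum_jV_n^j\quad(n\le-1),\qquad \tilde V_0=V_0^k,\quad \tilde X=U_0^k.
$$

Its norm is bounded independently of $L$. By Theorem 1, the damper force on this state is exactly $F_0^k$. The defect $\tilde b$ thus has only two sources.

1. At the host, it contains $V_0^j$ and terms bounded by $C\delta_{-1}^j$, for $j\ne k$. These waves are at least $cL$ sites from the host during the interval.
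2. In the chain, it contains the differences $(\sum_j\delta_n^j)^{3/2}-\sum_j(\delta_n^j)^{3/2}$. Each is at most $C\sum_{j\ne j(n)}\delta_n^j$, where $j(n)$ labels the center nearest to site $n$. The other centers are at least $cL/2$ sites away.

By Eq. (3), both contributions are negligible in $\ell^2$.

The initial distance $D(0)$ is negligible. At each re-arming time, $X$ becomes zero, $\tilde X$ becomes the negligible quantity $U_0^k(\tau_k)$, and $\tilde V_0$ changes negligibly. So $D$ increases by at most a negligible amount.

Apply Eq. (A2) on the $N$ intervals, whose total length is $O(L)$. It shows that $D$ remains negligible up to time $2t_N$. By then every center has passed the host by at least $cL$ sites, so $E_T(\tilde w)$ is negligible. Equation (A3) and the monotonicity of $E_T$ give Eq. (16). ∎

## References

[1] C. Vasconcellos, R. Zuñiga, S. Job, and F. Melo, Phys. Rev. Applied **18**, 014078 (2022).

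[2] V. F. Nesterenko, J. Appl. Mech. Tech. Phys. **24**, 733 (1983).

[3] S. Job, F. Melo, A. Sokolow, and S. Sen, Granular Matter **10**, 13 (2007); arXiv:0712.0006.

[4] F. Melo, S. Job, F. Santibanez, and F. Tapia, Phys. Rev. E **73**, 041305 (2006).

[5] R. Doney and S. Sen, Phys. Rev. Lett. **97**, 155502 (2006).

[6] F. Fraternali, M. A. Porter, and C. Daraio, Mech. Adv. Mater. Struct. **17**, 1 (2010).

[7] A. Leonard, L. Ponson, and C. Daraio, J. Mech. Phys. Solids **73**, 103 (2014).

[8] L. Bonanomi, G. Theocharis, and C. Daraio, Phys. Rev. E **91**, 033208 (2015).

[9] K. Vorotnikov, Y. Starosvetsky, G. Theocharis, and P. G. Kevrekidis, arXiv:1709.08629.

[10] S. Srikanth and A. F. Arrieta, arXiv:2603.13046.

[11] J. U. Surjadi *et al.*, arXiv:2606.22795.

[12] S. Job, F. Melo, A. Sokolow, and S. Sen, Phys. Rev. Lett. **94**, 178002 (2005).

[13] J. Yang, C. Silvestro, D. Khatri, L. De Nardo, and C. Daraio, Phys. Rev. E **83**, 046606 (2011).

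[14] V. F. Nesterenko, A. N. Lazaridi, and E. B. Sibiryakov, J. Appl. Mech. Tech. Phys. **36**, 166 (1995).

[15] B. Engquist and A. Majda, Math. Comp. **31**, 629 (1977).

[16] X. Li and W. E, Commun. Comput. Phys. **1**, 135 (2006).

[17] G. Friesecke and J. A. D. Wattis, Commun. Math. Phys. **161**, 391 (1994).

[18] J. M. English and R. L. Pego, Proc. Am. Math. Soc. **133**, 1763 (2005).

[19] M. Herrmann, Proc. R. Soc. Edinburgh A **140**, 753 (2010); arXiv:0901.3736.

[20] A. Stefanov and P. G. Kevrekidis, J. Nonlinear Sci. **22**, 327 (2012).

[21] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[22] D. Karnopp, M. J. Crosby, and R. A. Harwood, J. Eng. Ind. **96**, 619 (1974).

[23] K. Nakano, Y. Suda, and S. Nakadai, J. Robot. Mechatron. **11**, 310 (1999).
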